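\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Varieties with ample cotangent bundle]{Chern numbers of varieties with ample cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every dimension the Betti numbers of a smooth complex projective variety with ample cotangent bundle bound its Chern numbers, and determine its deformation type up to finite ambiguity. This follows from a sharp inequality for nef cotangent bundles. The same finiteness holds for all smooth varieties with a finite morphism to a variety with ample cotangent bundle. We also show that the Betti numbers bound the volume of any generically finite cover of such a variety.
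\end{abstract}

\maketitle

\section{Introduction}

In 1954, Hirzebruch asked to what extent the Chern numbers of a smooth complex projective variety are topological invariants. Most of them are not \cite{Kot12}. This led Kotschick \cite{Kot08} to ask whether they take at least only finitely many values on the projective structures of a given smooth manifold. The answer is positive when $b_2=1$, by a theorem of Koll\'ar \cite{Kol91}. Schreieder and Tasin \cite{ST16} showed that it is negative in general, in every dimension at least four. Their examples are projective bundles.

For minimal varieties of general type, the problem is to bound the volume $K_X^n$, because those of bounded volume form a bounded family \cite{KM83,MST}. The Miyaoka--Yau inequality gives such a bound in dimension three, and together with the Pontryagin numbers also in dimension four \cite{Kot08}. Cascini and Tasin \cite{CT} used the same inequality to bound the volume of any smooth projective threefold by its Betti numbers. Their result is the basis of the approach to Kotschick's question through the minimal model program, see \cite{CT,ST19,ST20,CC} and the discussion in \cite{BCT}. From dimension five on this argument breaks down: the Miyaoka--Yau inequality compares $c_1^n$ with $c_1^{n-2}c_2$, and Hodge and Pontryagin numbers no longer supply a matching linear relation.

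Here we answer Kotschick's question in all dimensions when the cotangent bundle is ample. It turns out that the Betti numbers suffice, so that neither the cohomology ring nor the Pontryagin classes have to be fixed. We write $b(X)$ for the sum of the Betti numbers of $X$ and $e(X)$ for its Euler number.

\begin{theorem}\label{thm:main}
Let $n$ and $b$ be positive integers. The smooth complex projective varieties $X$ of dimension $n$ with ample cotangent bundle and $b(X)\leq b$ form finitely many deformation types.

More generally, this holds for the compact K\"ahler manifolds $X$ of dimension $n$ with nef cotangent bundle, $e(X)\neq 0$ and $b(X)\leq b$.
\end{theorem}

In particular, the Betti numbers of such a manifold leave only finitely many possibilities for its Chern numbers, its fundamental group and its diffeomorphism type. The theorem applies to all compact K\"ahler manifolds of negative holomorphic bisectional curvature. It makes no assumption on the fundamental group. Indeed, in any smooth projective variety, a general sufficiently ample complete intersection of at most half the dimension has ample cotangent bundle \cite{BD}, see also \cite{Xie}. The condition $e(X)\neq0$ cannot be omitted, see Remark \ref{rem:euler}.

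For $n\leq 4$, Theorem \ref{thm:main} can be extracted from the Miyaoka--Yau inequality and Riemann--Roch, cf.\ \cite[Section 2]{AMW}. In general we deduce it from the following inequality, which replaces that of Miyaoka and Yau in this context.

\begin{theorem}\label{thm:inequality}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq 2$ with nef cotangent bundle. Then
\begin{equation}\label{eq:main}
K_X^n\cdot |c_n(X)|^{n-2}\leq |c_1c_{n-1}(X)|^{n-1},
\end{equation}
with equality for smooth ample divisors in abelian varieties. If $e(X)\neq 0$, then every Chern number of $X$ has absolute value at most
$$
\left(\frac{n(3n-1)}{2}\, b(X)\right)^{n-1}.
$$
\end{theorem}

The classical bounds go in the opposite direction: the volume bounds the Chern numbers when $\Omega_X$ is nef \cite{DPS}, and it bounds the Betti numbers when $K_X$ is ample \cite{Zha}.

Nefness of the cotangent bundle is usually lost on ramified covers, so one may wonder whether the above bounds survive there. They do, with a constant that depends neither on the target of the map nor on its degree.

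\begin{theorem}\label{thm:finite}
Let $X$ be a smooth complex projective variety of dimension $n\geq 2$ which admits a finite morphism, not necessarily surjective, to a smooth projective variety with ample cotangent bundle. Then $K_X$ is ample and
$$
K_X^n\leq |c_1c_{n-1}(X)|^{n-1}\leq \left(\frac{n(3n-1)}{2}\, b(X)\right)^{n-1}.
$$
For given $n$ and $b(X)$, these varieties form finitely many deformation types.
\end{theorem}

Our last theorem is birational. It extends the volume bound of Cascini and Tasin to a class of varieties in all dimensions, with no assumption on their minimal model programs.

\begin{theorem}\label{thm:birational}
For all positive integers $n$ and $b$ there is a constant $C(n,b)$ with the following property. Let $X$ be a smooth complex projective variety of dimension $n$ with $b(X)\leq b$, which admits a dominant rational map to some smooth projective $n$-fold with ample cotangent bundle. Then
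$$
\vol(K_X)\leq C(n,b).
$$
Those $X$ for which in addition $K_X$ is nef form finitely many deformation types.
\end{theorem}

Every smooth projective $n$-fold $V$ is dominated by an $n$-fold $Y$ with ample cotangent bundle, namely by a complete intersection in $V\times\PP^n$ \cite{BD}. Theorem \ref{thm:birational} then applies to all smooth projective models of all finite extensions of $\C(Y)$. By Siu's rigidity theorem, its hypothesis can also be forced by the topology alone.

\begin{corollary}\label{cor:ball}
Let $M$ be a closed oriented manifold of real dimension $2n\geq 4$ with a map of non-zero degree to a smooth compact ball quotient. Then the canonical volumes of all K\"ahler structures on $M$ are bounded in terms of $n$ and $b(M)$, and those with nef canonical bundle form finitely many deformation types.
\end{corollary}

The proofs are short and rest on two known results. Libgober and Wood \cite{LW} showed that the Hodge numbers determine $c_1c_{n-1}$, as they determine $c_n$. Ross and Toma \cite{RT} showed that the degrees of the Chern classes of an ample vector bundle form a log-concave sequence. Our observation is that, up to sign, $c_n$ and $c_1c_{n-1}$ are the first two terms of such a sequence, whose last term is the volume. For Theorem \ref{thm:finite} we write the same sequence as a sum of log-concave ones. Theorem \ref{thm:birational} combines Theorem \ref{thm:main} with the positivity of characteristic cycles, used in a similar way by Liu, Maxim and Wang \cite{LMW}.

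We do not treat Kotschick's question for arbitrary threefolds, and we do not settle it for arbitrary varieties with ample canonical bundle. The constructions in \cite{CKSW} show that singular fibres of a morphism can be invisible to topology, so the latter case may be delicate.

\begin{question}
Does a closed smooth manifold carry only finitely many deformation types of projective structures with ample canonical bundle?
\end{question}

\subsection{Conventions}
We work over $\C$. Varieties are irreducible, and manifolds are closed and connected. For a vector bundle $V$ on a projective variety $W$, we denote by $\pi\colon\PP(V)\to W$ the bundle of one-dimensional quotients and by $\xi$ its tautological class. For a real divisor class $\delta$, the twisted bundle $V\langle\delta\rangle$ is called ample (resp.\ nef) if $\xi+\pi^\ast\delta$ is ample (resp.\ nef). Its Chern roots are those of $V$ shifted by $\delta$, see \cite[Sections 6.2 and 8.1]{Laz}. Thus, if $V$ has rank $d$, then
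\begin{equation}\label{eq:twist}
c_{d-k}(V\langle\delta\rangle)=\sum_{j=0}^{d-k}\binom{k+j}{j}\,\delta^j\,c_{d-k-j}(V).
\end{equation}

\section{Manifolds with nef cotangent bundle}

We begin with the formula of Libgober and Wood, through which the topology enters.

\begin{lemma}[\cite{LW}]\label{lem:LW}
Let $X$ be a compact K\"ahler manifold of dimension $n$. Then
\begin{equation}\label{eq:LW}
c_1c_{n-1}(X)=\frac12\sum_{p,q}(-1)^{p+q}\left(3(n-2p)^2-n\right)h^{p,q}(X).
\end{equation}
In particular, $|c_1c_{n-1}(X)|\leq \frac12 n(3n-1)\,b(X)$.
\end{lemma}

\begin{proof}
Put $\chi^p=\chi(X,\Omega_X^p)$. The formula proved in \cite{LW} is
$$
\sum_p(-1)^p\binom p2\chi^p=\frac{n(3n-5)}{24}\,c_n+\frac1{12}\,c_1c_{n-1}.
$$
Moreover, $\sum(-1)^p\chi^p=c_n$, and Serre duality gives $\sum(-1)^pp\,\chi^p=\frac n2c_n$. Hence
$$
\sum_p(-1)^p\left(p-\frac n2\right)^2\chi^p=\frac n{12}\,c_n+\frac16\,c_1c_{n-1},
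$$
which is equivalent to (\ref{eq:LW}). The last assertion holds because $|3(n-2p)^2-n|\leq n(3n-1)$ for $0\leq p\leq n$ and $\sum h^{p,q}(X)=b(X)$.
\end{proof}

Next we collect some positivity properties of nef bundles.

\begin{lemma}\label{lem:nef}
Let $W$ be a compact K\"ahler manifold of dimension $d$ and let $V$ be a vector bundle of rank $d$ on $W$.
\begin{enumerate}[(i)]
\item If $V$ is nef, then every Chern number of $V$ lies between $0$ and $c_1(V)^d$.
\item If $W$ is projective, $\delta$ is a rational divisor class such that $V\langle\delta\rangle$ is nef, and $A$ is a nef divisor class, then $A^k c_{d-k}(V\langle\delta\rangle)\geq 0$ for all $k$.
\item If $W$ is projective, $H$ is a nef divisor and $V\langle-\epsilon H\rangle$ is nef for some rational $\epsilon>0$, then $c_d(V)\geq\epsilon^dH^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is \cite[Corollary 2.6]{DPS}. Item (ii) follows from \cite[Theorem 8.2.1]{Laz}, by restricting to complete intersections when $A$ is very ample and passing to the limit in general. For (iii), formula (\ref{eq:twist}) gives
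$$
c_d(V)=\sum_{j=0}^d\epsilon^jH^jc_{d-j}(V\langle-\epsilon H\rangle).
$$
All terms are non-negative by (ii), and the last one is $\epsilon^dH^d$.
\end{proof}

The following lemma is a form of the log-concavity theorem of Ross and Toma \cite{RT}. We only need bundles whose rank equals the dimension. In this case their method, which builds on that of Bloch and Gieseker \cite{BG}, gives a brief proof, and we include it.

\begin{lemma}[\cite{RT}]\label{lem:RT}
Let $W$ be a smooth projective variety of dimension $d$, let $V$ be a nef vector bundle of rank $d$ and let $A$ be a nef divisor on $W$. Put $a_k=A^kc_{d-k}(V)$. Then
$$
a_k\,a_0^{k-1}\leq a_1^k\qquad\text{for }1\leq k\leq d .
$$
\end{lemma}

\begin{proof}
Fix an ample divisor $H$. By continuity, it suffices to prove the inequalities for $V\langle tH\rangle$ and $A+tH$, where $t>0$ is rational. We change notation accordingly. Then $V$ is an ample twisted bundle, and all $a_k$ are positive by (\ref{eq:twist}) and Lemma \ref{lem:nef}(ii). Since the inequalities are homogeneous in $A$, we may also assume that $A$ is very ample. It is now enough to show that
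\begin{equation}\label{eq:logconcave}
a_{k-1}a_{k+1}\leq a_k^2\qquad\text{for }1\leq k\leq d-1,
\end{equation}
because then each ratio $a_{k+1}/a_k$ is at most $a_1/a_0$.

Fix $k$ and let $W'\subset W$ be the intersection of $k-1$ general members of $|A|$. The smooth variety $T=W'\times\PP^{k+1}$ has dimension $d+2$ and carries the ample twisted bundle $V'=V|_{W'}\boxtimes\OO(1)$ of rank $d$. Let $h$ be an ample class on $T$. For real $s\geq0$, consider the form
$$
q_s(\alpha,\beta)=\int_T\alpha\,\beta\,c_d(V'\langle sh\rangle)
$$
on $H^{1,1}(T,\R)$.

We claim that $q_s$ is non-degenerate. Write $c_i=c_i(V'\langle sh\rangle)$ and let $\alpha$ lie in the radical of $q_s$. Then $\alpha c_d=0$ by Poincar\'e duality. The tautological class $\xi_s$ of $V'\langle sh\rangle$ is a K\"ahler class on $\PP(V')$, and it satisfies $\sum_{i=0}^d(-1)^ic_i\,\xi_s^{d-i}=0$. Hence $\xi_s$ annihilates the class
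$$
\gamma=\alpha\sum_{i=0}^{d-1}(-1)^ic_i\,\xi_s^{d-1-i}\in H^{2d}(\PP(V'),\R).
$$
As $\PP(V')$ has dimension $2d+1$, the hard Lefschetz theorem implies $\gamma=0$. Therefore $\alpha=\pi_\ast\gamma=0$, as claimed.

It follows that the signature of $q_s$ does not depend on $s$. For $s\to\infty$, the forms $s^{-d}q_s$ converge to $\int_T\alpha\beta h^d$. By the Hodge index theorem, the latter form is non-degenerate with exactly one positive eigenvalue, and so the same holds for $q_0$.

Let $\tau$ be the hyperplane class of $\PP^{k+1}$. Since $c_d(V')=\sum_j\tau^jc_{d-j}(V)$, we have
$$
q_0(\tau,\tau)=a_{k-1},\qquad q_0(\tau,A)=a_k,\qquad q_0(A,A)=a_{k+1}.
$$
If (\ref{eq:logconcave}) failed, then $q_0$ would be positive definite on the plane spanned by $\tau$ and $A$. This is a contradiction, and the lemma follows.
\end{proof}

Finally, we recall how a bound on the volume leads to finiteness.

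\begin{lemma}\label{lem:bounded}
Let $X$ be a smooth projective variety of dimension $n$ which admits a finite morphism to a smooth projective variety $Y$ with nef cotangent bundle. Then $X$ contains no rational curves, and if $K_X$ is big, then it is ample. For given $n$ and $v$, all such $X$ with $K_X$ big and $K_X^n\leq v$ are fibres of one smooth projective morphism, with relatively ample canonical bundle, over a scheme of finite type.
\end{lemma}

\begin{proof}
A rational curve on $X$ gives a non-constant morphism $g\colon\PP^1\to Y$, hence a non-zero map $g^\ast\Omega_Y\to\OO(-2)$. This is impossible because $\Omega_Y$ is nef.

If $K_X$ is big, write $K_X\equiv A+D$ for $\Q$-divisors $A$ and $D$, with $A$ ample and $D$ effective. For small rational $t>0$ the pair $(X,tD)$ is klt. Since there are no rational curves, $K_X+tD$ is nef by the cone theorem. Thus $(1+t)K_X\equiv tA+(K_X+tD)$ is ample.

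By the theorem of Koll\'ar and Matsusaka \cite{KM83}, smooth polarised $n$-folds $(X,L)$ with $L^n$ and $K_XL^{n-1}$ bounded form a bounded family. The last assertion is the case $L=K_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
Put
\begin{equation}\label{eq:ak}
a_k=K_X^k\,c_{n-k}(\Omega_X)=(-1)^nc_1^kc_{n-k}(X).
\end{equation}
These numbers are non-negative by Lemma \ref{lem:nef}(i). Hence
$$
a_0=|c_n(X)|,\qquad a_1=|c_1c_{n-1}(X)|,\qquad a_{n-1}=K_X^n,
$$
where the last equality uses $c_1(\Omega_X)=K_X$. If $K_X^n=0$, then (\ref{eq:main}) is trivial. Otherwise $K_X$ is nef and big, so the K\"ahler manifold $X$ is Moishezon and therefore projective. Inequality (\ref{eq:main}) is then Lemma \ref{lem:RT} for $V=\Omega_X$, $A=K_X$ and $k=n-1$.

If $X$ is a smooth ample divisor in an abelian variety, its conormal bundle is $\OO_X(-K_X)$, and so $c(\Omega_X)=(1-K_X)^{-1}$. Thus $a_k=K_X^n$ for all $k$, and (\ref{eq:main}) is an equality.

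If $e(X)\neq0$, then $a_0\geq1$, and so $K_X^n\leq a_1^{n-1}$. The bound on all Chern numbers follows from Lemmas \ref{lem:LW} and \ref{lem:nef}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case of curves is clear, so let $n\geq2$. If $\Omega_X$ is ample, then $e(X)\neq0$ by Lemma \ref{lem:nef}(iii). It therefore suffices to prove the second statement. Lemma \ref{lem:nef}(i) gives $K_X^n\geq|e(X)|>0$, so that $K_X$ is big and $X$ is projective. By Theorem \ref{thm:inequality}, the volume $K_X^n$ is bounded in terms of $n$ and $b$. We conclude by Lemma \ref{lem:bounded}, applied with $Y=X$.
\end{proof}

\begin{remark}\label{rem:euler}
Let $C$ be a hyperelliptic curve of genus $g\geq2$ and let $E$ be an elliptic curve. Let $\Z/2$ act on $C$ by the hyperelliptic involution and on $E$ by a non-trivial translation. The \'etale quotient $X_g=(C\times E)/(\Z/2)$ has nef cotangent bundle and the Betti numbers of $\PP^1\times E$. Since $h^0(X_g,2K_{X_g})=2g-1$, these surfaces are pairwise not deformation equivalent. Thus Theorem \ref{thm:main} fails without the condition $e(X)\neq0$.
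\end{remark}

\begin{remark}
Arapura, Maxim and Wang \cite{AMW} conjecture that $(-1)^{n-p}\chi(X,\Omega^p_X)\geq0$ for all $p$ whenever $\Omega_X$ is nef. If these signs hold, then (\ref{eq:LW}) gives $|c_1c_{n-1}(X)|\leq\frac12n(3n-1)|e(X)|$. For $e(X)\neq0$, inequality (\ref{eq:main}) then yields the linear bound
$$
K_X^n\leq\left(\frac{n(3n-1)}2\right)^{n-1}|e(X)|.
$$
\end{remark}

\section{Ramified covers}

The proofs of Theorems \ref{thm:finite} and \ref{thm:birational} both use a decomposition into contributions from the loci where a morphism ramifies. Each contribution is given by the Chern classes of a quotient of the cotangent bundle of the target, so that the lemmas of the previous section apply to it.

\subsection{Chern classes and finite morphisms}

The following formula is in the spirit of MacPherson's graph construction \cite{Mac}. What matters for us is that all its coefficients are positive.

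\begin{proposition}\label{prop:decomposition}
Let $f\colon X\to Y$ be a finite morphism of smooth projective varieties. Then there are finitely many smooth projective varieties $W_i$, morphisms $\nu_i\colon W_i\to X$ which are birational onto their images, quotient bundles $Q_i$ of $\nu_i^\ast f^\ast\Omega_Y$ of rank $d_i=\dim W_i$, and positive integers $m_i$, such that
$$
c(\Omega_X)=\sum_i m_i\,(\nu_i)_\ast\, c(Q_i)
$$
in the Chow ring of $X$.
\end{proposition}

\begin{proof}
Put $n=\dim X$, $r=\dim Y\geq n$ and $E=f^\ast\Omega_Y$. Let $X_d\subset X$ be the reduced locally closed subset on which the codifferential $\varphi\colon E\to\Omega_X$ has rank $d$. The restriction of $f$ to any subvariety is generically an immersion, because $f$ is finite. Hence
\begin{equation}\label{eq:dimension}
\dim X_d\leq d .
\end{equation}

For a vector bundle $N$ on a variety $W$, let $q\colon\overline N\to W$ be the projective bundle of \emph{lines} in $N\oplus\OO_W$, and let $\zeta=c_1(\OO_{\overline N}(1))$. By \cite[Sections 3.1 and 3.2]{Ful},
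\begin{equation}\label{eq:segre}
q_\ast\Big(\sum_{j\geq0}\zeta^j\Big)=c(N)^{-1},
\end{equation}
and $q_\ast\zeta^j=0$ if $j$ is smaller than the rank of $N$.

On the variety $\overline E$ of dimension $n+r$, the composition
$$
\OO(-1)\longrightarrow q^\ast E\oplus\OO\xrightarrow{\ (\varphi,0)\ }q^\ast\Omega_X
$$
is a section of the rank $n$ bundle $q^\ast\Omega_X(1)$. Let $S$ be its zero scheme. The fibre of $S$ over a point $x\in X_d$ is the space of lines in $\ker\varphi_x\oplus\C$, which has dimension $r-d$. By (\ref{eq:dimension}), we get $\dim S\leq r$. So $S$ has pure codimension $n$, and by \cite[Proposition 14.1]{Ful}
\begin{equation}\label{eq:S}
\sum_{l=0}^n q^\ast c_l(\Omega_X)\,\zeta^{n-l}=[S]=\sum_im_i[S_i],
\end{equation}
where the $S_i$ are the irreducible components of $S$ and $m_i\geq1$ are their multiplicities.

Each $S_i$ has dimension $r$. By (\ref{eq:dimension}), it is therefore the closure of the part of $S$ lying over an irreducible component $Z_i$ of some $X_{d_i}$ with $\dim Z_i=d_i$. On $Z_i$, the kernel of $\varphi$ is a subbundle of $E$ of rank $r-d_i$, so it defines a section of a Grassmann bundle of $E$. Let $W_i$ be a projective resolution of the closure of this section, with its natural morphism $\nu_i\colon W_i\to X$. The tautological sequence pulls back to an exact sequence of vector bundles
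$$
0\longrightarrow N_i\longrightarrow\nu_i^\ast E\longrightarrow Q_i\longrightarrow0,
$$
where $Q_i$ has rank $d_i$. The induced morphism $\overline{N_i}\to\overline E$ is birational onto $S_i$ and compatible with $\zeta$.

We now multiply (\ref{eq:S}) by $\sum_{j\geq0}\zeta^j$ and push forward to $X$. Since $n-l\leq r$ for all $l$, formula (\ref{eq:segre}) gives
$$
c(\Omega_X)\,c(E)^{-1}=\sum_im_i\,(\nu_i)_\ast\left(c(N_i)^{-1}\right).
$$
Multiplying by $c(E)$ and using the projection formula proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $f\colon X\to Y$ be finite, with $\Omega_Y$ ample. Then $E=f^\ast\Omega_Y$ is ample. The natural map from the ample bundle $\Lambda^nE$ to $\OO_X(K_X)$ is non-zero. For a fixed ample divisor $H$ and large $m$, the bundle $\operatorname{Sym}^m(\Lambda^nE)(-H)$ is globally generated, so $mK_X-H$ is effective. Thus $K_X$ is big, and it is ample by Lemma \ref{lem:bounded}.

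Define $a_k$ by (\ref{eq:ak}). In the notation of Proposition \ref{prop:decomposition}, we have
$$
a_k=\sum_im_i\,a_{k,i},\qquad\text{where}\quad a_{k,i}=(\nu_i^\ast K_X)^k\,c_{d_i-k}(Q_i),
$$
and $a_{k,i}=0$ for $k>d_i$. Each $Q_i$ is nef, so all $a_{k,i}$ are non-negative by Lemma \ref{lem:nef}(ii). In particular, $a_1=|c_1c_{n-1}(X)|$.

Choose a rational $\epsilon>0$ such that $E\langle-\epsilon K_X\rangle$ is ample. Then $Q_i\langle-\epsilon\,\nu_i^\ast K_X\rangle$ is nef, and Lemma \ref{lem:nef}(iii) gives
$$
a_{0,i}\geq\epsilon^{d_i}(\nu_i^\ast K_X)^{d_i}>0 .
$$
Since $a_{0,i}$ is an integer, $a_{0,i}\geq1$. Lemma \ref{lem:RT} therefore shows that $a_{n-1,i}\leq a_{1,i}^{n-1}$ if $d_i\geq n-1$, and this inequality is trivial if $d_i<n-1$. Summing over $i$, we obtain
$$
K_X^n=a_{n-1}\leq\sum_im_i\,a_{1,i}^{n-1}\leq\Big(\sum_im_i\,a_{1,i}\Big)^{n-1}=|c_1c_{n-1}(X)|^{n-1}.
$$
The remaining assertions follow from Lemmas \ref{lem:LW} and \ref{lem:bounded}.
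\end{proof}

\subsection{Characteristic cycles}

Proposition \ref{prop:decomposition} does not apply to morphisms with positive-dimensional fibres. For those we use characteristic cycles, see \cite{Kas} and \cite[Sections 4.3 and 5.2]{Dim}.

Let $Y$ be a smooth projective variety and let $P$ be a perverse sheaf on $Y$. Its characteristic cycle is a finite sum $\sum_Zm_Z[T^\ast_ZY]$ of conormal varieties of subvarieties $Z\subset Y$, with integers $m_Z\geq0$. Kashiwara's index theorem says that $\chi(Y,P)$ is the intersection number of this cycle with the zero section of $T^\ast Y$.

For each $Z$, choose a projective resolution $\nu_Z\colon W_Z\to Z$ which dominates the Nash blow-up. Then the cotangent bundle of the smooth locus of $Z$ extends to a quotient bundle $Q_Z$ of $\nu_Z^\ast\Omega_Y$ of rank $\dim Z$. The total space of the kernel maps properly and birationally onto $T^\ast_ZY$. The index theorem thus takes the form
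\begin{equation}\label{eq:index}
\chi(Y,P)=\sum_Zm_Z\int_{W_Z}c_{\dim Z}(Q_Z).
\end{equation}

\begin{lemma}\label{lem:index}
Let $f\colon X\to Y$ be a surjective morphism between smooth projective varieties of dimension $n$. Assume that $K_Y$ is ample and that $\Omega_Y\langle-\epsilon K_Y\rangle$ is nef for some rational $0<\epsilon\leq1$. Then
$$
K_X\cdot(f^\ast K_Y)^{n-1}\leq\epsilon^{-n}\,b(X).
$$
\end{lemma}

\begin{proof}
Let $\delta=\deg f$. Over a dense open subset of $Y$, the morphism $f$ is finite and \'etale, and $f_\ast\C$ is a local system $\mathcal L$ of rank $\delta$. Let $P$ be the intersection complex of $\mathcal L$ on $Y$. By the decomposition theorem \cite{BBD}, $P$ is a direct summand of $Rf_\ast\C_X[n]$. Hence $\chi(Y,P)\leq b(X)$.

We determine the multiplicities $m_Z$ of $P$ in codimension at most one. Clearly $m_Y=\delta$. Let $Z\subset Y$ be a prime divisor. Over a general point of $Z$ the morphism $f$ is finite, and the local monodromy is a permutation of $\delta$ sheets, with cycles of lengths $e_1,\dots,e_s$, say. The stalk of $P$ at this point is the space of monodromy invariants, of dimension $s$, placed in degree $-n$. Therefore
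$$
m_Z=\delta-s=\sum_j(e_j-1).
$$
This is the coefficient of $Z$ in $f_\ast R$, where $R$ is the ramification divisor of $f$.

For every subvariety $Z$, the twisted bundle $Q_Z\langle-\epsilon\,\nu_Z^\ast K_Y\rangle$ is nef. By Lemma \ref{lem:nef}(iii), the integral in (\ref{eq:index}) is thus at least $\epsilon^{\dim Z}K_Y^{\dim Z}\cdot Z$, which is positive. Discarding the terms of codimension at least two, we find
$$
b(X)\geq\chi(Y,P)\geq\epsilon^n\left(\delta K_Y^n+f_\ast R\cdot K_Y^{n-1}\right)=\epsilon^n\,K_X\cdot(f^\ast K_Y)^{n-1},
$$
where the last equality uses $K_X\sim f^\ast K_Y+R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:birational}}

It remains to choose $\epsilon$ in Lemma \ref{lem:index} independently of $Y$. This is where Theorem \ref{thm:main} is needed.

\begin{proposition}\label{prop:uniform}
For all $n$ and $b$ there is a rational number $0<\epsilon(n,b)\leq1$ such that $\Omega_Y\langle-\epsilon(n,b)K_Y\rangle$ is ample for every smooth projective $n$-fold $Y$ with ample cotangent bundle and $b(Y)\leq b$.
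\end{proposition}

\begin{proof}
By the proof of Theorem \ref{thm:main}, all such $Y$ occur among the fibres $Y_t$ of one smooth projective family with relatively ample canonical bundle, over a scheme $T$ of finite type. For $m\geq1$, let $T_m\subset T$ be the set of points at which $\Omega_{Y_t}\langle-\frac1mK_{Y_t}\rangle$ is ample. This set is Zariski open by \cite[Theorem 1.2.17]{Laz}, and $T_m\subset T_{m+1}$ because $K_{Y_t}$ is ample. The union of the $T_m$ contains every $t$ for which $\Omega_{Y_t}$ is ample. Since $T$ is Noetherian, this union equals $T_m$ for some $m$, and we may take $\epsilon(n,b)=1/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birational}]
Let $f\colon X\dashrightarrow Y$ be dominant, where $\dim Y=n$ and $\Omega_Y$ is ample. Since $X$ is smooth and $Y$ contains no rational curves, $f$ is a morphism. As $f^\ast$ is injective on rational cohomology, we have $b(Y)\leq b(X)\leq b$. Put $\epsilon=\epsilon(n,b)$ and $L=f^\ast K_Y$. Proposition \ref{prop:uniform} and Lemma \ref{lem:index} give
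$$
K_X\cdot L^{n-1}\leq\epsilon^{-n}b .
$$

The divisor $L$ is nef with $L^n\geq1$, and $K_X$ is big because $K_X-L$ is effective. By Fujita's approximation theorem and the Khovanskii--Teissier inequality \cite[Theorems 11.4.4 and 1.6.1]{Laz},
$$
\vol(K_X)\cdot(L^n)^{n-1}\leq(K_X\cdot L^{n-1})^n .
$$
Hence $\vol(K_X)\leq C(n,b):=(\epsilon^{-n}b)^n$.

The last assertion follows because minimal models of general type of given dimension and bounded volume form a bounded family \cite{MST}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
Let $X$ be a K\"ahler structure on $M$ and let $g\colon M\to Y$ be a map of non-zero degree to a smooth compact ball quotient. By the theorem of Eells and Sampson, $g$ is homotopic to a harmonic map, which has real rank $2n\geq4$ at some point. By Siu's theorem \cite[Theorem 1]{Siu}, this map is holomorphic or antiholomorphic. After replacing $Y$ by its complex conjugate if necessary, we obtain a surjective holomorphic map $X\to Y$. In particular, $X$ is Moishezon and hence projective. Ball quotients have ample cotangent bundle, and so Theorem \ref{thm:birational} applies.
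\end{proof}

\end{document}
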